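\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\df}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tE}{\widetilde E}
\newcommand{\w}{\mathrm w}
\newcommand{\Fv}{F_{\mathrm{vol}}}
\newcommand{\Fs}{F_{\mathrm{surf}}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Complete asymptotics of skyrmions in ultrathin ferromagnetic films and the largest class in which they minimize}
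\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study skyrmions in an ultrathin film with exchange, anisotropy, Dzyaloshinskii-Moriya and stray field energies. Bernand-Mantel, Muratov and Simon determined their energy, radius and angle in the conformal limit $\sigma\to0$, up to logarithmically small relative errors. We show that all three quantities have complete asymptotic expansions in powers of $\sigma$, whose coefficients are rational functions of one value of the Lambert $W$ function. We compute the first terms, with errors that are uniform across the transition between N\'eel and hybrid profiles. We also show that the bound $16\pi$ imposed on the exchange energy of competitors can be raised to an explicit, exponentially large value without changing the minimizers, and that this value is optimal up to a universal factor.
\end{abstract}

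\tableofcontents

\section{Introduction}

Magnetic skyrmions are localized textures of non-zero degree in the magnetization $m:\R^2\to\Sph^2$ of a thin ferromagnet. In degree one, the exchange energy $\int|\nabla m|^2$ is minimized by the conformal maps of Belavin and Polyakov \cite{BP}, which may have any size. Anisotropy makes them shrink. It can be balanced by the Dzyaloshinskii-Moriya interaction (DMI), as predicted in \cite{BY}, or by the stray field.

Melcher \cite{Me} proved existence of minimizers stabilized by DMI, and D\"oring and Melcher \cite{DM} studied the regime of dominant exchange for rapidly decaying potentials. The model with uniaxial anisotropy, interfacial DMI and nonlocal stray field was treated by Bernand-Mantel, Muratov and Simon \cite{BMS}. Its energy is unbounded below, so they minimized among degree one maps with exchange energy less than $16\pi$. As the strength $\sigma$ of the lower order terms vanishes, they identified the radius and the rotation angle of the minimizers to leading order, and the energy up to $o(\sigma^2\log|\log\sigma|/|\log\sigma|^2)$.

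For the local model without stray field, Komineas, Melcher and Venakides \cite{KMV} computed the radius by formal matching. Gustafson and Wang \cite{GW} gave a rigorous perturbation theory for co-rotational skyrmions, in which radius and energy again carry logarithmically small relative errors. Minimizers of the local model are now known to be unique and co-rotational by work of Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}. See Duan \cite{Du} and Li \cite{Li} for models with an applied field.

\subsection{Informal discussion of results}

Minimizing over truncated Belavin-Polyakov profiles produces formulas for the energy and the radius in terms of the Lambert $W$ function \cite{BMS,BMS2}, and such formulas are used in applications, see for example \cite{BSM}. The ansatz is expected in \cite[Section 5.2]{BMS} to be optimal. However, the lower bound there loses the factor $\frac23$ of a spectral gap, and the two bounds differ at the order $\sigma^2/|\log\sigma|^2$.

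Theorem \ref{thm:all} shows that the Lambert formulas are correct to every logarithmic order, and that they are the first terms of complete expansions in powers of $\sigma$. Theorem \ref{thm:first} gives the energy explicitly up to $O(\sigma^4/|\log\sigma|^2)$, along with the first corrections to the radius, the angle and the profile. No symmetry of the minimizers is assumed. Theorem \ref{thm:class} determines, up to a universal factor, how far the constraint on the exchange energy can be relaxed.

We start from the leading order description in \cite{BMS}. For each radius and angle we add a penalty that fixes these two parameters, and we correct the slowly decaying tail of the Belavin-Polyakov profile by solving a linear problem. An iteration then produces approximate critical points of arbitrary accuracy. Their energies can be expanded because the iteration stays within a class of functions with two length scales that is closed under products and Hankel transforms. Finally, a coercivity estimate compares them with the true minimizers. This estimate degenerates logarithmically, since tilting the profile is cheap, but the loss is harmless at this accuracy.

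The scheme is a variant of Lyapunov-Schmidt reduction, which was used for local co-rotational skyrmions in \cite{GW}. The two-scale class is an elementary version of the composite expansions of matched asymptotics \cite{Il} and of Melrose's polyhomogeneous functions \cite{Mel}. The proof of Theorem \ref{thm:class} adapts an interpolation argument of Kn\"upfer, Muratov and Nolte \cite{KMN}, adding a weight that accounts for the DMI.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the statements. Section \ref{sec:near} treats coercivity and the tail, and Section \ref{sec:two} the two-scale class. In Section \ref{sec:red} we reduce the problem to two variables, and in Section \ref{sec:limit} we prove Theorems \ref{thm:all} and \ref{thm:first}. Theorem \ref{thm:class} is proved in Section \ref{sec:class}. The appendix evaluates some integrals. In each subsection the statements precede the proofs.

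\section{Main results}\label{sec:main}

\subsection{The energy and the admissible class}

We use the normalization of \cite{BMS} and the numbering of its arXiv version. Write $m=(m',m_3)$ and $\hat f(k)=\int e^{-ik\cdot x}f\dd x$. For $\sigma>0$ and $\lambda\in[0,1]$ let
\begin{align*}
E_{\sigma,\lambda}(m)&:=\int_{\R^2}|\nabla m|^2\dd x+\sigma^2\Big(\int_{\R^2}|m'|^2\dd x+W(m)\Big),\\
W(m)&:=-2\lambda\int_{\R^2}m'\cdot\nabla m_3\dd x+(1-\lambda)\big(\Fv(m')-\Fs(m_3+1)\big),
\end{align*}
where
\[
\Fv(f):=\frac12\int\frac{|k\cdot\hat f|^2}{|k|}\frac{\df k}{(2\pi)^2},\qquad
\Fs(f):=\frac12\int|k||\hat f|^2\frac{\df k}{(2\pi)^2}=\frac1{8\pi}\int\frac{\|f(\cdot+y)-f\|_2^2}{|y|^3}\dd y.
\]
With the degree $\mathcal N(m)=\frac1{4\pi}\int m\cdot(\partial_1m\times\partial_2m)\dd x$, set
\[
\cA_\Lambda:=\big\{m:\ |m|=1,\ m+e_3\in H^1(\R^2;\R^3),\ \mathcal N(m)=1,\ \|\nabla m\|_2^2<\Lambda\big\},\qquad \cA:=\cA_{16\pi}.
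\]
Let $S_\theta$ be the rotation by $\theta$ about $e_3$. The Belavin-Polyakov profiles with limit $-e_3$ are
\[
\mathcal B_0:=\big\{S_\theta\Phi(\rho^{-1}(\cdot-x_0)):\ \theta\in\R,\ \rho>0,\ x_0\in\R^2\big\},\qquad
\Phi(x):=\Big(-\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big).
\]
The function
\[
g(c):=8\pi\lambda c+\frac{\pi^3}8(1-\lambda)(1-3c^2)
\]
attains its maximum $\bar g$ over $[-1,1]$ at $c_0:=\min\{1,\frac{32\lambda}{3\pi^2(1-\lambda)}\}$. Thus $c_0=1$ exactly if $\lambda\ge\lambda_c:=\frac{3\pi^2}{32+3\pi^2}$. The number $\bar\rho:=\bar g/(16\pi)$ lies between two positive universal constants.

We take the following from \cite[Theorem 2.1, Lemma 5.7, and Theorem 2.2 with its proof]{BMS}. There are universal $\sigma_0,C>0$ such that for $\sigma<\sigma_0$ the minimum of $E_{\sigma,\lambda}$ over $\cA$ is attained and is less than $8\pi$. Moreover, for each minimizer $m_\sigma$ there is $\phi_\sigma\in\mathcal B_0$ of radius $\rho_\sigma$ with
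\begin{equation}\label{apriori}
\|\nabla(m_\sigma-\phi_\sigma)\|_2\le C\sigma,\qquad C^{-1}\le|\log\sigma|\rho_\sigma\le C.
\end{equation}
The gradients of two profiles become orthogonal when their relative scale or position degenerates. Hence there is a closest $\phi_\sigma\in\mathcal B_0$, and it satisfies \eqref{apriori} with a larger $C$. From now on $\phi_\sigma$ is any closest profile, and $\rho_\sigma,\theta_\sigma$ are its radius and angle.

\subsection{Statement of the results}

Let $\gamma$ be Euler's constant and define $\ell>1$ by
\begin{equation}\label{ell}
\ell e^{-\ell}=\tfrac12e^{1+\gamma}\bar\rho\sigma,\qquad\text{that is,}\qquad \ell=-W_{-1}\big(-\tfrac12e^{1+\gamma}\bar\rho\sigma\big).
\end{equation}
Then $\ell=|\log\sigma|+\log|\log\sigma|+O(1)$.

\begin{thm}\label{thm:all}
Let $\lambda\in[0,1]$. There are rational functions $\mathsf e_n,\mathsf r_n,\mathsf c_n$, with finite poles only at $0$ and $1$, such that for every $N\ge2$ the minimizers $m_\sigma$ of $E_{\sigma,\lambda}$ over $\cA$ satisfy, as $\sigma\to0$,
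\begin{gather*}
E_{\sigma,\lambda}(m_\sigma)=8\pi+\sum_{n=2}^N\mathsf e_n(\ell)\sigma^n+o(\sigma^{N+\frac12}),\\
\rho_\sigma=\sum_{n=0}^N\mathsf r_n(\ell)\sigma^n+o(\sigma^{N+\frac12}),\qquad
\cos\theta_\sigma=\sum_{n=0}^N\mathsf c_n(\ell)\sigma^n+o(\sigma^{N+\frac12}).
\end{gather*}
\end{thm}

\begin{thm}\label{thm:first}
For $\sigma$ small and all $\lambda\in[0,1]$, every minimizer satisfies, with universal constants,
\begin{align}
E_{\sigma,\lambda}(m_\sigma)&=8\pi-4\pi\bar\rho^2\frac{2\ell-1}{\ell^2}\sigma^2-3\pi^2(1-\lambda)c_0^2\bar\rho^2\frac{\sigma^3}{\ell^2}+\beta(\lambda)\frac{\sigma^4}\ell+O\Big(\frac{\sigma^4}{\ell^2}\Big),\label{Eexp}\\
\rho_\sigma&=\frac{\bar\rho}\ell\Big(1+\frac{3\pi}8(1-\lambda)c_0^2\frac\sigma{\ell-1}+O(\sigma^2)\Big),\label{rexp}\\
\cos\theta_\sigma&=\min\Big\{1,\frac{32\lambda}{3\pi^2(1-\lambda)}\Big(1+\frac{8\bar\rho\sigma}{\pi\ell}\Big)\Big\}+O(\sigma^2),\label{cexp}
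\end{align}
where $\beta(\lambda):=8\pi\lambda c_0\bar\rho^3-\frac{16\pi}3\bar\rho^4-2\pi(1-\lambda)^2c_0^2\bar\rho^2$. Both $\|\nabla(m_\sigma-\phi_\sigma)\|_2^2$ and $\|\nabla m_\sigma\|_2^2-8\pi$ equal $4\pi\bar\rho^2\sigma^2\ell^{-2}(1+O(\sigma))$. Finally, if $p_\sigma$ minimizes $\|\nabla(p-\phi_\sigma')\|_2^2+\sigma^2\|p\|_2^2+\sigma^2(1-\lambda)\Fv(p)$ over $p\in H^1(\R^2;\R^2)$, then
\begin{equation}\label{pexp}
\big\|\nabla\big(m_\sigma-(p_\sigma,\phi_{\sigma,3})\big)\big\|_2=O(\sigma^2/\ell).
\end{equation}
\end{thm}

\begin{remark}
The $\sigma^2$ term in \eqref{Eexp} is exactly the minimum of the reduced energy of \cite[Section 5.2]{BMS} with the constant $K^*$ of the ansatz, in the present units. Its error has the exact order $\sigma^3/\ell^2$ for $0<\lambda<1$. For $\lambda\in\{0,1\}$ the exact order is $\sigma^4/\ell$, because $\beta(0)<0$ and $\beta(1)=\frac{2\pi}3$. By \eqref{rexp}, $|\log\sigma|\rho_\sigma-\bar\rho$ has the exact order $\log|\log\sigma|/|\log\sigma|$. This corrects the rate $1/|\log\sigma|$ listed for the radius in \cite[Remark 2.3]{BMS}, which we do not use. We do not claim that the series converge.
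\end{remark}

\begin{thm}\label{thm:class}
There are universal $\sigma_0,C>0$ such that the following holds for $\sigma<\sigma_0$ and $\lambda\in[0,1]$. Let
\[
\Lambda_\sigma:=\exp\Big(\frac{\pi(4-\pi\lambda\sigma)}{2(1-\lambda)\sigma}\Big),
\]
with $\Lambda_\sigma=\infty$ for $\lambda=1$. If $16\pi\le\Lambda\le\Lambda_\sigma/10$, then the minimizers of $E_{\sigma,\lambda}$ over $\cA_\Lambda$ are precisely those over $\cA$. If $\lambda<1$ and $\Lambda\ge C\Lambda_\sigma$, then $\inf_{\cA_\Lambda}E_{\sigma,\lambda}<0$.
\end{thm}

Thus Theorems \ref{thm:all} and \ref{thm:first} hold in $\cA_\Lambda$ for the first range of $\Lambda$ and fail for the second. We do not determine the optimal prefactor.

\subsection{Notation}

We write $\eta$ for small positive constants, $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Throughout, $\sigma$ is sufficiently small. Constants and the smallness of $\sigma$ may depend on the order of an expansion, but not on $\lambda$ unless $\lambda$ is explicitly fixed. A quadratic form and its symmetric bilinear form share one symbol. By Plancherel's identity,
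\begin{equation}\label{Wbound}
|W(f,h)|\lesssim\|f\|_2\|\nabla h\|_2\qquad\text{for }f,h\in H^1(\R^2;\R^3).
\end{equation}
We put $r=|x|$, and $e_r,e_\vartheta$ is the polar frame. A field with values in $\R^2$ or $\R^3$ is \emph{equivariant} if it is fixed by all maps $f\mapsto S_{-\alpha}f(S_\alpha\,\cdot)$. Its \emph{polar components}, along $e_r,e_\vartheta,e_3$, then depend only on $r$. Equivariant planar fields satisfy
\begin{equation}\label{hardy}
\|\zeta\|_\infty+\|\zeta/r\|_2\lesssim\|\nabla\zeta\|_2.
\end{equation}

\section{The energy near a Belavin-Polyakov profile}\label{sec:near}

Let $\eps_0:=\bar\rho\sigma/\ell$. We call $(\sigma,\lambda,\eps,\theta)$ \emph{admissible} if $C_0^{-1}\le\eps/\eps_0\le C_0$. By \eqref{apriori} we can fix a universal $C_0\ge2$ so that $\eps=\sigma\rho_\sigma$ is always admissible. Until Section \ref{sec:limit}, and in the appendix, the parameters are arbitrary admissible ones. Set
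\[
s:=\sigma\eps,\qquad\delta:=(1-\lambda)\sigma,\qquad L:=\log(2/\eps)-\gamma-1=\ell-\log(\eps/\eps_0).
\]
Then $\sigma\sim\eps\ell$ and $s\sim\eps^2\ell$. We measure lengths in units of $\eps/\sigma$, so that the energy becomes
\[
E(m)=\|\nabla m\|_2^2+\eps^2\|m'\|_2^2+sW(m).
\]

\subsection{A penalized energy and its coercivity}

Let $\phi:=S_\theta\Phi$ and $V:=|\nabla\phi|^2=8(1+r^2)^{-2}$, so that $-\Delta\phi=V\phi$. Define
\[
q(h):=\int|\nabla h|^2-V|h|^2,\qquad\|h\|_\w^2:=\int|\nabla h|^2+V|h|^2,\qquad\|h\|_\eps^2:=\|h\|_\w^2+\eps^2\|h\|_2^2.
\]
Stereographic projection identifies the space with norm $\|\cdot\|_\w$ with $H^1(\Sph^2)$. It therefore embeds compactly into $L^p(V\dd x)$ for all $p<\infty$. For $|m|=1$ we have the identity of Li and Melcher \cite{LM}, see \cite[Lemma A.4]{BMS}:
\begin{equation}\label{excess}
\|\nabla m\|_2^2-8\pi=q(m-\phi).
\end{equation}

Let $\cJ$ be the six-dimensional space of Jacobi fields, spanned by $e_j\times\phi$ and $e_j-\phi_j\phi$. Let $\Pi$ be the projection onto $\cJ$ that is orthogonal for $\int\nabla f:\nabla h$. By \cite[Lemma 4.1 and Proposition 4.2]{BMS},
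\begin{gather}
q(Z,f)=2\int(\nabla\phi:\nabla Z)(\phi\cdot f)\qquad\text{for }Z\in\cJ,\ \|f\|_\w<\infty,\label{jacobi}\\
q(f)\ge\tfrac23\|\nabla f\|_2^2\qquad\text{if }f\cdot\phi=0,\ \Pi f=0.\label{gap}
\end{gather}
Each $Z\in\cJ$ is smooth on the sphere, so $|\Delta Z|+|\nabla\phi||\nabla Z|\lesssim V\|\nabla Z\|_2$. Let $\Pi_0$ be the orthogonal projection onto the space $\cJ_0\subset\cJ$ spanned by the equivariant fields $x\cdot\nabla\phi$ and $e_3\times\phi$. The fields $\partial_1\phi,\partial_2\phi\in\cJ$ change sign under the action of $\alpha=\pi$, so they are orthogonal to every equivariant field.

For $m\in-e_3+H^1(\R^2;\R^3)$, not necessarily of unit length, put
\[
\tE(m):=q(m-\phi)+\eps^2\|m'\|_2^2+sW(m)+\|\nabla\Pi_0(m-\phi)\|_2^2.
\]
If $|m|=1$, then $\tE(m)\ge E(m)-8\pi$, with equality when $\Pi_0(m-\phi)=0$. We have the exact expansion
\begin{equation}\label{quadratic}
\tE(m+h)=\tE(m)+\df\tE(m)h+Q(h),\qquad Q:=Q_0+sW,
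\end{equation}
where $Q_0(h):=q(h)+\eps^2\|h'\|_2^2+\|\nabla\Pi_0h\|_2^2$. With respect to $\|\cdot\|_\eps$ the form $Q_0$ is bounded, and $sW$ has norm $O(\sigma)$ by \eqref{Wbound}.

\begin{lemma}\label{lem:coercive}
If $h\in H^1(\R^2;\R^3)$ satisfies $\int\nabla h:\nabla\partial_j\phi=0$ for $j=1,2$, then
\[
Q_0(h)\ge\frac\eta\ell\big(\|h\|_\w^2+\eps^2\|h'\|_2^2\big)-C\ell\Big(\int V|h\cdot\phi|\Big)^2.
\]
\end{lemma}

\begin{proof}
Write $n(h):=\int V|h\cdot\phi|$.

\step{Step 1: If $\Pi f=0$, then $q(f)\ge\eta\|f\|_\w^2-Cn(f)^2$.}
By rotation we may take $\theta=0$. If the claim fails, there are $f_j$ with $\Pi f_j=0$, $\|f_j\|_\w=1$ and $q(f_j)+j\,n(f_j)^2<1/j$. A weak limit $f$ is tangent to $\phi$ and satisfies $\Pi f=0$ and $q(f)\le0$. By \eqref{gap} it is constant, hence zero. Compactness then gives $q(f_j)\to1$ along a subsequence, a contradiction.

\step{Step 2: Control of the tilt.}
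Decompose $h=f+\Pi_0h+Z$ with $f:=h-\Pi h$. Then $Z\in\cJ$ is orthogonal to $\cJ_0$, $\partial_1\phi$ and $\partial_2\phi$. These span the kernel of the surjection $\cJ\to\R^2\times\{0\}$ given by evaluation at infinity. Hence $|Z'|\gtrsim\|\nabla Z\|_2$ on the annulus $1/\eps<r<2/\eps$. Integration along rays from the unit circle gives
\begin{equation}\label{circle}
\int_{\Sph^1}|f(r\omega)|^2\dd\omega\lesssim(1+|\log r|)\|f\|_\w^2
\end{equation}
for arbitrary $f$. Averaging $|Z'|^2$ over the annulus, we obtain
\begin{equation}\label{tilt}
\|h\|_\w^2\lesssim\ell\|f\|_\w^2+\eps^2\|h'\|_2^2+\|\nabla\Pi_0h\|_2^2.
\end{equation}
Since $n(f)=n(h)$, Step 1 and \eqref{jacobi} give $q(h)\ge\eta\|f\|_\w^2-Cn(h)^2-Cn(h)\|h\|_\w$. We conclude by \eqref{tilt} and Young's inequality.
\end{proof}

\subsection{The tail}

Let $K_0,K_1$ be the modified Bessel functions. We recall from \cite[Lemma A.5]{BMS} that
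\begin{equation}\label{BPdata}
\begin{gathered}
\widehat{\Phi'}=4\pi iK_1(|k|)\frac k{|k|},\qquad\widehat{\Phi_3+1}=4\pi K_0(|k|),\\
\int\Phi'\cdot\nabla\Phi_3=4\pi,\qquad\Fv(\Phi')=\frac{3\pi^3}8,\qquad\Fs(\Phi_3+1)=\frac{\pi^3}8.
\end{gathered}
\end{equation}
Let $p\in H^1(\R^2;\R^2)$ minimize
\begin{equation}\label{linear}
\|\nabla(p-\phi')\|_2^2+\eps^2\|p\|_2^2+\delta\eps\Fv(p).
\end{equation}
The radial part of $\phi'$ is curl-free and the azimuthal part is divergence-free. Therefore $p$ arises from $\phi'$ by the Fourier multiplier $|k|^2/(|k|^2+a)$, where
\begin{equation}\label{a}
a=\eps^2+\tfrac12\delta\eps|k|\ \text{ on the radial part},\qquad a=\eps^2\ \text{ on the azimuthal part}.
\end{equation}
Define the equivariant fields $u:=p-\phi'$ and $m_0:=(p,\phi_3)$. With $c=\cos\theta$, let
\begin{equation}\label{R}
\cR:=8\pi\eps^2\big(L+\tfrac12\big)-sg(c)-3\pi^2\delta\eps^2c^2+8\pi\lambda cs\eps^2\ell^2-\tfrac{16\pi}3\eps^4\ell^3-2\pi\delta^2\eps^2c^2\ell.
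\end{equation}

\begin{lemma}\label{lem:tail}
We have
\begin{gather}
\|u\|_\infty+\|\nabla u\|_2+\|u\|_4^2\lesssim\eps,\qquad|u|\lesssim sr,\qquad\|\nabla(u\cdot\phi')\|_2\lesssim s,\label{ubounds}\\
\|\nabla\Pi_0(u,0)\|_2\lesssim s,\qquad|\df\tE(m_0)h|\lesssim s\|h\|_\eps\quad\text{for }h\in H^1(\R^2;\R^3).\label{residual}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:value}
We have $\tE(m_0)=\cR+O(s^2)$, $\|\nabla u\|_2^2=4\pi\eps^2(1+O(\sigma))$ and $\int V|u|^2\lesssim s^2\ell$.
\end{lemma}

Lemma \ref{lem:value} is proved in the appendix.

\begin{proof}[Proof of Lemma \ref{lem:tail}]
By \eqref{BPdata} and \eqref{a},
\[
|\hat u(k)|\lesssim\frac{\eps^2+s|k|}{|k|^2+\eps^2}\,\frac{e^{-|k|/2}}{|k|}.
\]
Integration gives $\|\hat u\|_1+\||k|\hat u\|_2+\|\hat u\|_{4/3}^2\lesssim\eps$ and $\||k|\hat u\|_1+\||k|^2\hat u\|_2\lesssim s$. The first bound in \eqref{ubounds} follows from the Hausdorff-Young inequality. The second follows from $\|\nabla u\|_\infty\lesssim s$ and $u(0)=0$.

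In complex notation $u=\mu(r)x$ with $|\mu|\lesssim s$. The function $\bar\partial u=\frac12r(\partial_r\mu)e^{2i\vartheta}$ has angular frequency two, so $\|\nabla\mu\|_2=2\|\bar\partial u/r\|_2\le\|\nabla\bar\partial u\|_2\lesssim s$. As $u\cdot\phi'=-\frac{2r^2}{1+r^2}\operatorname{Re}(e^{-i\theta}\mu)$, the third bound follows.

Integration by parts gives $\|\nabla\Pi_0(u,0)\|_2\lesssim\int V|u|\lesssim s$. After using the Euler-Lagrange equation of \eqref{linear}, we are left with
\begin{align*}
\tfrac12\df\tE(m_0)h={}&-\int Vu\cdot h'+\int\nabla\Pi_0(u,0):\nabla h-\delta\eps\Fs(\phi_3+1,h_3)\\
&+\lambda s\int\big((\phi_3+1)\nabla\cdot h'+h_3\nabla\cdot\phi'+h_3\nabla\cdot u\big).
\end{align*}
The first term is $O(s\|h\|_\w)$ because $r\in L^{3/2}(V\dd x)$. For the others use $\phi_3+1\in L^2$, $|\nabla\cdot\phi'|\le V$ and $\|\nabla u\|_2\lesssim\eps$.
\end{proof}

\section{Expansions with two length scales}\label{sec:two}

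Let $D:=r\partial_r$. For $n\in\mathbb Z$, let $\cO_n$ consist of the smooth functions on $(0,\infty)$, independent of all parameters, which have asymptotic expansions
\[
\sum_{j\ge n+1}r^jP_j(\log r)\quad\text{as }r\to0,\qquad\sum_{j\le n}r^jP_j(\log r)\quad\text{as }r\to\infty.
\]
Here $j\in\mathbb Z$, the $P_j$ are polynomials, and the expansions may be differentiated any number of times. For $A\in\cO_n$ we have $|D^iA|\le C_{i,b}r^b$ whenever $n<b<n+1$.

Let $\mathfrak R:=\R[\eps,\eps^{-1},\log\eps,\sigma,\lambda,\cos\theta,\sin\theta]$. A number depending on the admissible parameters is \emph{expandable} if, for every $N$, it agrees with an element of $\mathfrak R$ up to $O(\eps^N)$. A family $f$ of smooth functions on $(0,\infty)$ belongs to $\cP_n$ if, for every $N$, it can be written as a finite sum
\[
f(r)=\sum_j\big(\alpha_jA_j(r)+\beta_jB_j(\eps r)\big)+R(r),\qquad\alpha_j,\beta_j\in\mathfrak R,\quad A_j,B_j\in\cO_n,
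\]
where $|D^iR|\le C_{N,b}\,\eps^Nr^b$ for $i\le N$ and $n<b<n+1$. In particular, for each $N$ there is $M_N\ge0$ with
\begin{equation}\label{crude}
|D^if|\le C_{N,b}\,\eps^{-M_N}r^b\qquad\text{for }i\le N,\ n<b<n+1.
\end{equation}
Multiplication by expandable numbers preserves $\cP_n$. An equivariant field belongs to $\cP_n$ if its polar components do. We abbreviate $\cZ:=\cP_0\cap\cP_{-1}\cap\cP_{-2}$.

Let $\mathsf H_0f(k):=\int_0^\infty f(t)J_1(kt)t\dd t$ be the Hankel transform of order one, understood at infinity as an oscillatory integral. Put $\mathsf Hf(r):=\mathsf H_0f(\eps r)$. A Fourier multiplier $\mu(|k|)$ acts on each polar component of an equivariant planar field as $\eps^2\mathsf H\mu(\eps\,\cdot)\mathsf H$.

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(i)] $D\cP_n\subset\cP_n$, $r^j\cP_n=\cP_{n+j}$ and $\cP_n\cP_{n'}\subset\cP_{n+n'}\cap\cP_{n+n'+1}$. In particular, $\cP_n$ is preserved under multiplication by elements of $\cP_0$ and by bounded rational functions of $r$.
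\item[(ii)] The map $f\mapsto\int_0^rf\frac{\df t}t$ preserves $\cP_n$ for $n\ge0$, and $f\mapsto\int_r^\infty f\frac{\df t}t$ does so for $n\le-1$. If $f\in\cP_0\cap\cP_{-1}$, then $\int_0^\infty f\frac{\df t}t$ is expandable.
\item[(iii)] If $f\in\cZ$, $\|f\|_\infty\lesssim\eps$, and $G$ is smooth near $0$ with $G(0)=0$, then $G(f)\in\cZ$.
\item[(iv)] $\mathsf H\cP_n\subset\cP_{-3-n}$ for $n\ge-3$.
\item[(v)] On equivariant planar fields, $|\nabla|$ maps $\cP_{-1}$ to $\cP_{-2}$, and $|\nabla|^{-1}$ maps $\cP_{-2}$ to $\cP_{-1}$. For both choices in \eqref{a}, the multiplier $(|k|^2+a)^{-1}$ maps $\cP_{-2}$ to $\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: Proof of (i).}
Only the product rule needs an argument. Products with remainders of sufficiently high order are remainders by \eqref{crude}, and $\cO_n\cO_{n'}\subset\cO_{n+n'}\cap\cO_{n+n'+1}$. It remains to treat $A(r)B(\eps r)$ with $A\in\cO_n$ and $B\in\cO_{n'}$.

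Let $A_\infty$ be the term of degree $n$ of $A$ at infinity, and $B_0$ the term of degree $n'+1$ of $B$ at zero. Then $\tilde A:=A-A_\infty\in\cO_{n-1}$ and $\tilde B:=B-B_0\in\cO_{n'+1}$, and
\begin{align*}
A(r)B(\eps r)-\tilde A(r)\tilde B(\eps r)&=\tilde A(r)B_0(\eps r)+A_\infty(r)B(\eps r)\\
&=A(r)B_0(\eps r)+A_\infty(r)\tilde B(\eps r).
\end{align*}
Both $A_\infty$ and $B_0$ can be rewritten in the other variable with coefficients in $\mathfrak R$. The first line thus lies in $\cP_{n+n'}$ and the second in $\cP_{n+n'+1}$. We repeat this with $\tilde A,\tilde B$. After $M$ steps, the remaining product and its $D$-derivatives are $O(\eps^{n'+M}r^b)$ for every $b\in(n+n',n+n'+2)$, as required.

\step{Step 2: Proof of (ii) and (iii).}
In the stated ranges, the two integrations commute with dilations and preserve both $\cO_n$ and the remainder bounds. The integral over $(0,\infty)$ is the sum of their values at $r=1$, and $B(\eps)$ is expandable for $B\in\cO_n$. This proves (ii).

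For (iii), the Taylor polynomial of $G$ of degree $M$ maps $f$ into $\cZ$ by (i). Applying \eqref{crude} with $n=0$ and $n=-1$ gives $\|D^if\|_\infty\lesssim\eps^{-M_N}$ for $i\le N$. By the chain rule, the Taylor remainder and its first $N$ derivatives are $O(\eps^{M-N-(N+1)M_N}r^b)$ for the required $b$. Now take $M$ large.

\step{Step 3: Proof of (iv).}
Suppose that $b>-3$ and that sufficiently many $D^if$ are bounded by $r^b$. Split the integral $\mathsf H_0f(k)$ smoothly at $t=1/k$. In the inner part use $|J_1(kt)|\le kt$. In the outer part integrate by parts repeatedly, using $k^2J_1(kt)=t^{-2}(1-D^2)J_1(kt)$. Together with $D\mathsf H_0=-\mathsf H_0(D+2)$, this gives
\begin{equation}\label{hankel}
|D^i\mathsf H_0f|\lesssim k^{-2-b},
\end{equation}
with a loss of derivatives that is bounded for $b$ in bounded sets. This handles the remainders. Since $\mathsf H$ sends $A(r)$ to $(\mathsf H_0A)(\eps r)$ and $B(\eps r)$ to $\eps^{-2}(\mathsf H_0B)(r)$, it remains to expand $\mathsf H_0A$ for $A\in\cO_n$. The range of the exponents then follows from \eqref{hankel}.

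For $k\to\infty$, subtract from $A$ the terms of degree at most $M$ at zero. The rest lies in $\cO_M$, so its transform is $O(k^{-2-M})$. The transform of $r^jP(\log r)$ is annihilated by a power of $D+2+j$, hence is $k^{-2-j}$ times a polynomial in $\log k$.

For $k\to0$, subtract the terms of degree at least $-M$ at infinity, cut off near zero. The transform of the rest is expanded, to an order that grows with $M$, by Taylor's formula for $J_1$. A power of $D-j$ turns the cut-off term of degree $j$ into a function in $C_c^\infty(0,\infty)$. So a power of $D+2+j$ turns its transform into a function that is smooth at $k=0$. Integrating this Euler equation gives an expansion of the required form.

\step{Step 4: Proof of (v).}
The claims on $|\nabla|^{\pm1}$ follow from (i) and (iv). In the variable $r=|k|/\eps$, the last multiplier is $\eps^{-2}(1+r^2)^{-1}$ or $\eps^{-2}(1+r^2+\delta r/2)^{-1}$. Both lie in $\cP_{-1}\cap\cP_{-2}$, the second by the geometric series and $\delta\le\eps^{1/2}$. Their products with $\mathsf H\cP_{-2}\subset\cP_{-1}$ lie in $\cP_{-1}\cap\cP_{-2}\cap\cP_{-3}$, which $\mathsf H$ maps to $\cZ$.
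\end{proof}

\section{The reduced energy to all orders}\label{sec:red}

\subsection{Upper bounds via approximate critical points}

\begin{prop}\label{prop:upper}
For every $n\ge1$ and all admissible parameters there is an equivariant $m_n\in\cA$ with the following properties.
\begin{enumerate}
\item[(i)] $\|m_n-m_0\|_\eps\lesssim s$, $\|m_n-\phi\|_\infty+\|\nabla(m_n-\phi)\|_2\lesssim\eps$, and $\tE(m_n)=\cR+O(s^2)$.
\item[(ii)] $|\df\tE(m_n)\xi|\lesssim\sigma^n\|\xi\|_\eps$ for all $\xi\in H^1(\R^2;\R^3)$ with $\xi\cdot m_n=0$.
\item[(iii)] $m_n-\phi\in\cP_0$, and $\tE(m_n)$ is expandable.
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1: A chart.}
Let $X$ be the space of equivariant planar fields with norm $\|\zeta\|_X^2:=\|\nabla\zeta\|_2^2+\eps^2\|\zeta\|_2^2$. Let $X_0$ be the corresponding space for $\eps=0$. The matrix $T:=(2/V)^{1/2}\nabla\phi$ maps $\R^2$ isometrically onto $\phi^\perp$, and $|\nabla T|\lesssim(1+r)^{-1}$. With $\psi:=2r/(1+r^2)$,
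\[
Te_r=-S_\theta(\Phi_3e_r,\psi),\qquad Te_\vartheta=-S_\theta(e_\vartheta,0).
\]
Using $(\partial_r\Phi_3)^2+(\partial_r\psi)^2=\psi^2/r^2$, one finds $|\nabla(T\zeta)|=|\nabla\zeta|$ for equivariant $\zeta$.

For $\|w\|_X\le\eps$ put $z:=T^\top(u,0)+w$ and $\nu(z):=\sqrt{1-|z|^2}-1$, and define the unit field
\begin{equation}\label{chart}
\mathsf m(w):=\sqrt{1-|z|^2}\,\phi+Tz=m_0+Tw+(\nu(z)-u\cdot\phi')\phi.
\end{equation}
By \eqref{hardy} and \eqref{ubounds}, $\|z\|_\infty+\|\nabla z\|_2\lesssim\eps$. The same bound holds for $\mathsf m(w)-\phi$. For scalar $f$ we have $\|f\phi\|_\eps\lesssim\|f\|_\infty+\|\nabla f\|_2+\eps\|f\|_2$. Hence \eqref{hardy}, \eqref{ubounds} and the product rule yield
\begin{equation}\label{chartbounds}
\|\mathsf m(w)-m_0\|_\eps\lesssim s+\|w\|_X,\qquad\|\df\mathsf m(w)-T\|\lesssim\eps,\qquad\|\df^2\mathsf m(w)\|\lesssim1,
\end{equation}
with operator norms from $X$ to $\|\cdot\|_\eps$. As the degree is an integer, $\mathsf m(w)\in\cA$.

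\step{Step 2: The linearized operator.}
Let $\mathsf R(w):=\frac12\df(\tE\circ\mathsf m)(w)\in X^*$. By \eqref{residual} and \eqref{chartbounds}, $\|\mathsf R(0)\|_{X^*}\lesssim s$, and $\df\tE(\mathsf m(w))$ has norm $O(\eps)$.

Let $\mathsf P$ be the $L^2(V\dd x)$-orthogonal projection onto the span of $\psi e_r$ and $\psi e_\vartheta$, which $T$ maps onto $\cJ_0$. By \eqref{jacobi}, $\|\nabla\Pi_0T\zeta\|_2^2=\int V|\mathsf P\zeta|^2$. Also $\|(T\zeta)_3\|_2\lesssim\|\zeta/r\|_2$. The chain rule now gives, as operators from $X$ to $X^*$,
\begin{equation}\label{lin}
\df\mathsf R(w)=\mathsf A_\eps-\mathsf B+O(\sigma),\qquad\mathsf A_\eps:=\eps^2-\Delta,\quad\mathsf B:=V(1-\mathsf P).
\end{equation}
On the sphere, $(1-\mathsf P)\zeta$ contains only spherical harmonics of degree at least two. Hence $0\le\int\zeta\cdot\mathsf B\zeta\le\frac13\|\nabla\zeta\|_2^2$, and $\mathsf A_0-\mathsf B:X_0\to X_0^*$ is invertible.

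\step{Step 3: Iteration.}
Define the uniformly bounded operators
\[
\mathsf S:=\mathsf B\big(1+(\mathsf A_0-\mathsf B)^{-1}\mathsf B\big):X_0\to X_0^*,\qquad\mathsf G:=\mathsf A_\eps^{-1}(1+\mathsf S\mathsf A_\eps^{-1}):X^*\to X.
\]
From $\mathsf S-\mathsf B=\mathsf B\mathsf A_0^{-1}\mathsf S$ we get
\[
(\mathsf A_\eps-\mathsf B)\mathsf G=1+\mathsf B(\mathsf A_0^{-1}-\mathsf A_\eps^{-1})\mathsf S\mathsf A_\eps^{-1}.
\]
The field $\mathsf B\zeta$ is odd and bounded by $CV\|\nabla\zeta\|_2$. Its Fourier transform is thus bounded by $C\min\{|k|,1\}\|\nabla\zeta\|_2$. So $\mathsf B(\mathsf A_0^{-1}-\mathsf A_\eps^{-1})\mathsf B:X_0\to X_0^*$ has norm at most
\[
C\int\frac{\eps^2\min\{|k|^2,1\}}{|k|^2(|k|^2+\eps^2)}\dd k\lesssim\eps^2\ell,
\]
and $(\mathsf A_\eps-\mathsf B)\mathsf G=1+O(s)$. Set $w_0:=0$ and $w_{n+1}:=w_n-\mathsf G\mathsf R(w_n)$. By \eqref{lin} and induction,
\[
\|\mathsf R(w_n)\|_{X^*}\lesssim(C\sigma)^ns,\qquad\|w_n\|_X\lesssim s.
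\]
For $n\ge1$ let $m_n:=\mathsf m(w_n)$. Then (i) follows from Step 1, \eqref{quadratic}, \eqref{residual} and Lemma \ref{lem:value}.

In (ii) we may assume that $\xi$ is equivariant, by averaging over rotations. Then $\zeta:=T^\top\xi$ satisfies $\|\zeta\|_X\lesssim\eps^{-1}\|\xi\|_\eps$. Moreover $\df\mathsf m(w_n)\zeta=\xi$, since both sides are orthogonal to $m_n$ and have the same image under $T^\top$. This proves (ii).

\step{Step 4: If $w\in\cZ$, then $\mathsf R(w)\in\cP_{-2}$ and $\tE(\mathsf m(w))$ is expandable.}
We use Lemma \ref{lem:class} throughout. The field $p$ arises from $V\phi'\in\cP_{-2}$ by the multiplier $(|k|^2+a)^{-1}$, so $p\in\cZ$. Thus $u,z\in\cP_0\cap\cP_{-1}$, and $|z|^2$, $\nu(z)$, $u\cdot\phi'\in\cZ$. For $m:=\mathsf m(w)$, formula \eqref{chart} gives
\[
v:=m-\phi\in\cP_0\cap\cP_{-1},\qquad m+e_3\in\cP_{-1}\cap\cP_{-2}.
\]
It follows that $q(v)$, $\|m'\|_2^2$ and the coefficients of $\Pi_0v$ are expandable.

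The field $\Gamma$ representing $W(m,\cdot)$ is a linear combination of $\nabla m_3$, $(\nabla\cdot m')e_3$, the image under $|\nabla|$ of the radial part of $m'$, and $(\nabla\cdot|\nabla|^{-1}\nabla m_3)e_3$. So $\Gamma\in\cP_{-2}$, and $W(m)=\int(m+e_3)\cdot\Gamma$ is expandable. Finally, $\frac12\df\tE(m)$ is represented by
\[
F:=-\Delta v-Vv+\eps^2(m',0)+s\Gamma-\Delta\Pi_0v\in\cP_{-2}.
\]
There is no contribution from the origin, because $r|\nabla v|\to0$ there. Hence
\[
\mathsf R(w)=T^\top F-(F\cdot\phi)(1-|z|^2)^{-1/2}z\in\cP_{-2}.
\]

\step{Step 5: $\mathsf G$ maps $\cP_{-2}$ to $\cZ$.}
The operator $\mathsf A_\eps^{-1}$ has this property, $\mathsf P$ preserves $\cP_0$, and $\mathsf B\cP_0\subset\cP_{-2}$. It therefore suffices to show that $(\mathsf A_0-\mathsf B)^{-1}\mathsf B$ preserves $\cP_0$. On each polar component, variation of constants gives
\[
(\mathsf A_0-\mathsf B)^{-1}\mathsf B\zeta=-(1-\mathsf P)\Big(\psi\int_0^r\frac{I}{\psi^2}\frac{\df t}t\Big),\qquad
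I(r):=\int_0^rt^2\psi\,\mathsf B\zeta\frac{\df t}t=-\int_r^\infty t^2\psi\,\mathsf B\zeta\frac{\df t}t.
\]
The last equality holds by the definition of $\mathsf P$. For bounded $\zeta$ we have $|I|\le C_\zeta\psi^3$, so the displayed solution does lie in $X_0$. If $\zeta\in\cP_0$, then $r^2\psi\,\mathsf B\zeta\in\cP_{-2}\cap\cP_0\cap\cP_2$, and the same holds for $I$. Since $4\psi^{-2}=r^{-2}+2+r^2$, we get $I/\psi^2\in\cP_0$, and the claim follows.

Steps 4 and 5 give $w_n\in\cZ$ for all $n$, and hence (iii).
\end{proof}

\subsection{Matching lower bounds}

\begin{prop}\label{prop:lower}
Let $m$ be a minimizer, translated and rescaled so that its closest profile is $\phi$, with $\eps=\sigma\rho_\sigma$ and $\theta=\theta_\sigma$. Then for every $n\ge1$,
\[
E(m)-8\pi\ge\tE(m_n)+\frac\eta\ell\|m-m_n\|_\eps^2-C\sigma^n.
\]
In particular, $\|m-m_0\|_\eps\lesssim s$.
\end{prop}

\begin{proof}
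As $\phi$ is closest, $m-\phi$ is orthogonal to $\cJ_0$, $\partial_1\phi$ and $\partial_2\phi$. Thus $\tE(m)=E(m)-8\pi$, and Lemma \ref{lem:coercive} applies to $h:=m-m_n$. The topological bound $\|\nabla m\|_2^2\ge8\pi$ and \eqref{excess} give $\int V|m-\phi|^2\le\|\nabla(m-\phi)\|_2^2$. So $\|h\|_\w\lesssim\sigma$ by \eqref{apriori}. We write $v:=m_n-\phi$ and use the constraint in the form $h\cdot m_n=-\frac12|h|^2$.

\step{Step 1: The quadratic term.}
From $h\cdot\phi=-\frac12|h|^2-h\cdot v$ we get $\int V|h\cdot\phi|\lesssim\sigma\|h\|_\w$. For $r\ge2$ we have $|m_{n,3}|\ge\frac12$, so $|h_3|\lesssim|h'|+h_3^2$ there. Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$ then gives
\[
\|h_3\|_2\lesssim\|h\|_\w+\|h'\|_2+\sigma\|h_3\|_2.
\]
Hence $\|h\|_\eps\lesssim\|h\|_\w+\eps\|h'\|_2$. Since $\sigma\ell\to0$, Lemma \ref{lem:coercive} yields
\begin{equation}\label{Qlower}
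Q(h)\ge\frac\eta\ell\|h\|_\eps^2.
\end{equation}

\step{Step 2: The linear term.}
Write $h=\xi-\frac12|h|^2m_n$, so that $\xi\cdot m_n=0$. As $|h|\le2$, we have $\|\xi\|_\eps\lesssim1+\|h\|_\eps$, and therefore
\begin{equation}\label{tangential}
|\df\tE(m_n)\xi|\lesssim\sigma^n(1+\|h\|_\eps).
\end{equation}
For the normal part, $q(\phi,\cdot)=0$ and $|m_n|=1$ give
\[
\tfrac12\df\tE(m_n)(|h|^2m_n)=\int|h|^2\Big(2\nabla\phi:\nabla v+|\nabla v|^2+\eps^2|m_n'|^2-m_n\cdot\Delta\Pi_0v\Big)+sW(m_n,|h|^2m_n).
\]
We use $\int V|h|^4\lesssim\|h\|_\w^4$, $\|h\|_4^2\lesssim\eps^{-1}\|h\|_\eps^2$, $|m_n'|\lesssim\psi+\eps$, $\|\nabla v\|_2\lesssim\eps$ and \eqref{Wbound}. They show that every term except $\int|h|^2|\nabla v|^2$ is $O(\sigma\|h\|_\eps^2)$.

Since $v\in\cP_0$, the bound \eqref{crude} with $b=\frac34$ provides $M$ such that $\|\nabla v\|^2_{L^4(\{r<\eps^M\})}\lesssim\eps$. This disk therefore contributes $O(\eps\|h\|_\w^2)$ to the remaining term. For $r\ge\eps^M$ we have $\int_{\Sph^1}|h(r\omega)|^2\dd\omega\lesssim\ell\|h\|_\eps^2$. This follows from \eqref{circle} if $r\le1/\eps$, and from the bound $2\|h\|_2\|\nabla h\|_2/r$ otherwise. As $|\nabla v|$ is radial, this region contributes $O(\eps^2\ell\|h\|_\eps^2)$. Altogether the normal part is $O(\sigma\|h\|_\eps^2)$.

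\step{Step 3: Conclusion.}
Inserting this bound, \eqref{Qlower} and \eqref{tangential} into \eqref{quadratic} proves the inequality. By minimality, $E(m)-8\pi\le\tE(m_n)$. Taking $n=5$ gives $\|h\|_\eps\lesssim s$, and the last claim follows from Proposition \ref{prop:upper}(i).
\end{proof}

\section{The conformal limit}\label{sec:limit}

We use the variables $t:=\eps/\eps_0$ and $c:=\cos\theta$ on $\Omega:=[C_0^{-1},C_0]\times[-1,1]$. A minimizer determines the point $(t_\sigma,c_\sigma):=(\ell\rho_\sigma/\bar\rho,\cos\theta_\sigma)\in\Omega$.

\begin{lemma}\label{lem:reduced}
For every $N\ge7$ there is $\cE_N\in\R[\eps,\eps^{-1},\log\eps,\sigma,\lambda,c]$ with $\|\cE_N-\cR\|_{C^2(\Omega)}\lesssim\sigma^2\eps_0^2$ and the following property. It has a unique minimum point $(t_*,c_*)$ in $\Omega$, which tends to $(1,c_0)$ uniformly in $\lambda$, and
\begin{equation}\label{reduction}
E_{\sigma,\lambda}(m_\sigma)=8\pi+\min_\Omega\cE_N+O(\sigma^N),\qquad|t_\sigma-t_*|+|c_\sigma-c_*|\lesssim\sigma^{\frac{N-3}2}.
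\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:upper}, $\tE(m_N)$ agrees with an element of $\mathfrak R$ up to $O(\sigma^N)$. Let $\cE_N$ be the part of this element that is even in $\theta$. It is a polynomial in $c$. Reflecting both $x_2$ and $m_2$ turns $m_\sigma$ into a minimizer with angle $-\theta_\sigma$. Applying Propositions \ref{prop:upper} and \ref{prop:lower} for both signs of the angle and averaging, we obtain
\begin{equation}\label{sandwich}
\cE_N(t_\sigma,c_\sigma)-C\sigma^N\le E_{\sigma,\lambda}(m_\sigma)-8\pi\le\min_\Omega\cE_N+C\sigma^N.
\end{equation}
We also have $|\cE_N-\cR|\lesssim\sigma^2\eps_0^2$ on $\Omega$. For fixed $\sigma$ and $\lambda$, this difference lies in a finite-dimensional space spanned by functions $t^i(\log t)^jc^l$, which depends only on $N$. Equivalence of norms gives the $C^2$ bound. By \eqref{R}, the function $f:=\cE_N/(\sigma\eps_0)$ therefore satisfies, in $C^2(\Omega)$,
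\begin{equation}\label{f}
f(t,c)=\frac{\bar g}2t^2\Big(1+\frac{\frac12-\log t}\ell\Big)-tg(c)-3\pi^2(1-\lambda)\eps_0t^2c^2+O(\sigma^2).
\end{equation}

Up to a constant and $O(1/\ell)$, this is $\frac{\bar g}2(t-1)^2+t(\bar g-g(c))$. Since $\bar g-g(c)\ge\eta(c-c_0)^2$, all minimum points of $f$, and also $(t_\sigma,c_\sigma)$, tend to $(1,c_0)$. For $\lambda\le\lambda_c$ the limiting Hessian there is $\operatorname{diag}(\bar g,\frac{3\pi^3}4(1-\lambda))$. So there is $\lambda_1\in(\lambda_c,1)$ such that $f$ is uniformly convex in a fixed neighborhood of $(1,c_0)$ for $\lambda\le\lambda_1$. For $\lambda\ge\lambda_1$ we instead have $\partial_cf\le-\eta$ and $\partial_t^2f\ge\eta$ in a fixed neighborhood of $(1,1)$. In both cases the minimum point is unique, and $f-\min f\ge\eta(|t-t_*|^2+|c-c_*|^2)$ in that neighborhood. Now \eqref{reduction} follows from \eqref{sandwich} and $\sigma\eps_0\ge\sigma^3$.
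\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Take $N=7$. By \eqref{f},
\[
-t^{-1}\partial_cf=8\pi\lambda-\frac{3\pi^3}4(1-\lambda)\Big(1-\frac{8\eps_0t}\pi\Big)c+O(\sigma^2).
\]
At $(t_*,c_*)$ this quantity vanishes if $c_*<1$ and is non-negative if $c_*=1$. Since $\sigma^2\ll\eps_0$, it follows that $c_*=1$ for $\lambda\ge\lambda_c$. For all $\lambda$ we get
\[
c_*=\min\Big\{1,\frac{32\lambda}{3\pi^2(1-\lambda)}\Big(1+\frac{8\eps_0t_*}\pi\Big)\Big\}+O(\sigma^2).
\]
Thus $c_*=c_0+O(\eps_0)$ and $g(c_*)=\bar g+O(\eps_0^2)$. The equation $\partial_tf=0$ becomes
\[
t_*\Big(1-\frac{\log t_*}\ell\Big)=1+\frac{3\pi}8(1-\lambda)c_0^2\frac\sigma\ell t_*+O(\sigma^2).
\]
Hence $t_*=1+\frac{3\pi}8(1-\lambda)c_0^2\frac\sigma{\ell-1}+O(\sigma^2)$. With \eqref{reduction}, this proves \eqref{rexp} and \eqref{cexp}.

At $(1,c_0)$ we have $\partial_tf=O(\eps_0)$, and either $\partial_cf=O(\eps_0)$ or $c_*=c_0$. Taylor's formula gives $\min f=f(1,c_0)+O(\eps_0^2)$. So $E_{\sigma,\lambda}(m_\sigma)-8\pi$ equals the value of $\cR$ at $\eps=\eps_0$, $c=c_0$, up to $O(\sigma^2\eps_0^2)$. This is \eqref{Eexp}.

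Estimate \eqref{pexp} is contained in Proposition \ref{prop:lower}. The same proposition, Lemma \ref{lem:value} and \eqref{excess} give the formulas for the distance and the excess.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $\lambda$ and $N\ge7$, and let $\mathfrak Q:=\R[\ell,\ell^{-1},(\ell-1)^{-1}]$. By \eqref{ell},
\[
\eps=\bar\rho\sigma t/\ell,\qquad\log\eps=\log t+\log2-\gamma-1-\ell.
\]
Hence $f$ is a finite sum $\sum_j\sigma^jf_j$ with $f_j\in\R[\ell^{\pm1},t^{\pm1},\log t,c]$. As $\sigma$ is smaller than every power of $1/\ell$, comparison with \eqref{f} shows that only $j\ge0$ occur, and that $f_0$ consists of the first two terms in \eqref{f}.

If $\lambda\ge\lambda_c$, then $c_*=1$ as in the previous proof, and we regard only $t$ as a free variable. If $\lambda<\lambda_c$, both variables are free. In the free variables, $f_0$ is critical at $(1,c_0)$. Its Hessian there is $\bar g\frac{\ell-1}\ell$ or $\operatorname{diag}(\bar g\frac{\ell-1}\ell,\frac{3\pi^3}4(1-\lambda))$, respectively, and so is invertible over $\mathfrak Q$. All Taylor coefficients of the $f_j$ at $(1,c_0)$ belong to $\mathfrak Q$.

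We can therefore solve the critical point equation order by order, as a formal power series in $\sigma$ with coefficients in $\mathfrak Q$. At a sufficiently long truncation of this series, the gradient of $f$ in the free variables is $O(\sigma^N)$. By uniform convexity in these variables, the truncation lies within $O(\sigma^N)$ of $(t_*,c_*)$. Inserting it into $f$ and using \eqref{reduction}, we obtain expansions of the energy, of $\rho_\sigma$ and of $\cos\theta_\sigma$ with coefficients in $\mathfrak Q$ and error $O(\sigma^{(N-3)/2})$.

A non-zero element of $\mathfrak Q$ behaves like a power of $\ell$. So the coefficients of order below $(N-3)/2$ are uniquely determined, and do not change when $N$ increases. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\section{The largest admissible class}\label{sec:class}

We now measure lengths in units of $1/\sigma$. With $\kappa:=\lambda\sigma$, the energy becomes
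\[
E=E_{\mathrm{loc}}+\delta\big(\Fv(m')-\Fs(m_3+1)\big),\qquad E_{\mathrm{loc}}:=\int|\nabla m|^2+|m'|^2-2\kappa m'\cdot\nabla m_3.
\]
Set $\mu:=1-\pi\kappa/4$, so that $\log\Lambda_\sigma=2\pi\mu/\delta$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
\step{Step 1: Lower bound.}
Let $F:=\|\nabla m\|_2^2\in[16\pi,\Lambda_\sigma/10]$ and $A:=\|m'\|_2^2$. It suffices to show that $E(m)>8\pi$. We have $E_{\mathrm{loc}}\ge(1-\kappa)(F+A)$, which settles $\lambda=1$.

For $\lambda<1$, let $\Psi$ be a primitive of $2\mu^{-1}(1-\kappa\sqrt{1-t^2})$ on $[-1,1]$. The pointwise bound $|\nabla m_3|\le|m'||\nabla m|$ gives
\[
E_{\mathrm{loc}}\ge\mu\|\nabla\Psi(m_3)\|_1,\qquad\|m_3+1\|_2^2\le\frac{\|\nabla m_3\|_1^2}{4\pi}\le\frac{FA}{4\pi},
\]
where we used the sharp Sobolev inequality as in \cite[Lemma 5.1]{BMS}. The slope of $\Psi$ lies in $[1,3]$, and $\Psi(1)-\Psi(-1)=4$. Over an interval of length $l\le2$, the increment of $\Psi$ is thus at least $\max\{l,3l-2\}\ge l^2$. Consequently,
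\[
\|m_3(\cdot+y)-m_3\|_2^2\le\min\big\{\|y\cdot\nabla m_3\|_2^2,\ \|y\cdot\nabla\Psi(m_3)\|_1,\ 4\|m_3+1\|_2^2\big\}.
\]
Following \cite{KMN}, we use the three bounds on three ranges, here $|y|<1$, $1<|y|<F$ and $|y|>F$. This yields
\[
\Fs(m_3+1)\le\frac F8+\frac{\log F}{2\pi\mu}E_{\mathrm{loc}}+\frac A{4\pi},\qquad\text{so}\qquad E(m)\ge\Big(1-\frac\delta4-\frac{\log F}{\log\Lambda_\sigma}\Big)E_{\mathrm{loc}}.
\]
The bracket is at least $\delta(\frac{\log10}{2\pi}-\frac14)\ge\frac\delta{10}$, so we may replace $E_{\mathrm{loc}}$ by $(1-\kappa)F$. The resulting bound is concave in $F$. As $\sigma\to0$, its value at $F=16\pi$ tends to $16\pi$, and its value at $F=\Lambda_\sigma/10$ is at least $\delta\Lambda_\sigma/200\to\infty$. Both limits are uniform in $\lambda$, and the claim follows.

\step{Step 2: A competitor of negative energy.}
For large $R$ let $m=(-\sin\Theta\,e_r,\cos\Theta)$. Here $\Theta(r)=2\arctan e^{r-R}$ for $r\ge1$, and $\Theta$ is linear on $[0,1]$ with $\Theta(0)=0$. This map has degree one, and direct integration gives
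\[
\|\nabla m\|_2^2=4\pi R+O(1),\qquad E_{\mathrm{loc}}=8\pi\mu R+O(1),\qquad\Fv(m')\le\tfrac12\|m'\|_2\|\nabla m'\|_2\lesssim R.
\]
The function $m_3$ differs from $2\chi_{B_R}-1$ by $O(R)$ in $L^1$. For $|y|\le R$,
\[
|B_R\triangle(B_R+y)|=4\int_0^{|y|}\sqrt{R^2-t^2/4}\dd t\ge4R|y|-|y|^2.
\]
Hence $\Fs(m_3+1)\ge\frac14\int_1^R(16Rt-4t^2-CR)t^{-2}\dd t\ge4R\log R-CR$. We arrive at
\[
E(m)\le4\delta R\big(\log(\Lambda_\sigma/R)+C_1\big)+C_1
\]
with $C_1$ universal. For $R=e^{C_1+1}\Lambda_\sigma$ this is negative, and $\|\nabla m\|_2^2\lesssim\Lambda_\sigma$.
\end{proof}

\appendix
\section{Integrals involving the tail}

\begin{proof}[Proof of Lemma \ref{lem:value}]
Let $Y$ be the minimum of \eqref{linear}. By \eqref{BPdata} and \eqref{residual},
\begin{equation}\label{sum}
\tE(m_0)=Y-8\pi\lambda sc-\frac{\pi^3}8\delta\eps-2\lambda s\int u\cdot\nabla\phi_3-\int V|u|^2+O(s^2).
\end{equation}
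Here $k>0$ denotes the modulus of the frequency. Put $\tau:=\delta\eps/2$, $a:=\eps^2+\tau k$ and $\omega(k):=k^2K_1^2(k)$. The function $\omega$ decays exponentially, and $\omega=1+O(k^2|\log k|)$ at zero. We will use
\begin{equation}\label{diff}
0\le\frac a{k^2+a}-\frac{\eps^2}{k^2+\eps^2}\le\frac{\tau k}{k^2+\eps^2}.
\end{equation}

\step{Step 1: The linear problem.}
By Plancherel's identity, $Y=c^2y(\tau)+(1-c^2)y(0)$, where
\[
y(\tau)=8\pi\int_0^\infty\frac{\omega ka}{k^2+a}\dd k
=8\pi\int_0^\infty\omega\Big(\frac{\eps^2k}{k^2+\eps^2}+\frac{\tau k^4}{(k^2+\eps^2)^2}-\frac{\tau^2k^5}{(k^2+\eps^2)^2(k^2+a)}\Big)\dd k.
\]
The identity $\int_t^\infty kK_1^2\dd k=\frac{t^2}2(K_0K_2-K_1^2)(t)$ shows that $\int_0^\infty(\omega-\chi_{(0,1)})\frac{\df k}k=\log2-\gamma-\frac12$. Replacing $1/k$ by $k/(k^2+\eps^2)$ in this integral costs $O(\eps^2\ell^2)$. Therefore
\[
\int_0^\infty\frac{\omega k}{k^2+\eps^2}\dd k=L+\frac12+O(\eps^2\ell^2).
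\]
The value of $\Fv(\Phi')$ gives $\int_0^\infty\omega=3\pi^2/32$. As $(1-\omega)/k^2$ is integrable,
\[
\int_0^\infty\frac{\omega k^4}{(k^2+\eps^2)^2}\dd k=\frac{3\pi^2}{32}-\int_0^\infty\frac{2k^2\eps^2+\eps^4}{(k^2+\eps^2)^2}\dd k+O(\eps^2)=\frac{3\pi^2}{32}-\frac{3\pi}4\eps+O(\eps^2).
\]
The integral multiplying $\tau^2$ is $\ell+O(1)$, because $k^2+a=(k^2+\eps^2)(1+O(\sigma))$. Thus
\[
Y=8\pi\eps^2\big(L+\tfrac12\big)+c^2\Big(\frac{3\pi^3}8\delta\eps-3\pi^2\delta\eps^2-2\pi\delta^2\eps^2\ell\Big)+O(s^2).
\]
Similarly, \eqref{diff} and $|1-\omega|\lesssim k$ give
\[
\|\nabla u\|_2^2=8\pi\int_0^\infty\frac{\eps^4\omega k}{(k^2+\eps^2)^2}\dd k+O(\tau\eps+\tau^2\ell)=4\pi\eps^2(1+O(\sigma)).
\]

\step{Step 2: The DMI term.}
For $k\le1$ we have $k^2K_0K_1=k(\log\frac1k+O(1))$. By Plancherel's identity and \eqref{diff},
\[
-2\lambda s\int u\cdot\nabla\phi_3=16\pi\lambda sc\int_0^\infty\frac a{k^2+a}k^2K_0K_1\dd k=8\pi\lambda cs\eps^2\ell^2+O(s^2).
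\]

\step{Step 3: The potential term.}
We have $u=\cos\theta\,U_\tau e_r+\sin\theta\,U_0e_\vartheta$, where
\[
U_\tau(r)=2\int_0^\infty\frac a{k^2+a}K_1(k)J_1(kr)k\dd k.
\]
By \eqref{diff} and $\int_0^\infty|J_1(t)|\frac{\df t}t<\infty$, we get $U_\tau=U_0+O(s)$. Let $1\le r\le1/\eps$. The range $k>1/r$ contributes $O(\eps^2r)$ to $U_0$. For $k<1/r$ we have $2kK_1(k)J_1(kr)=kr(1+O(kr))$. Hence
\[
U_0(r)=\eps^2r\log\frac1{\eps r}+O(\eps^2r).
\]
By \eqref{ubounds}, the regions $r<1$ and $r>1/\eps$ contribute $O(s^2)$ to $\int V|u|^2$. It follows that
\[
\int V|u|^2=16\pi\eps^4\int_1^{1/\eps}\log^2(\eps r)\frac{\df r}r+O(s^2)=\frac{16\pi}3\eps^4\ell^3+O(s^2).
\]
Inserting the three steps into \eqref{sum} gives $\tE(m_0)=\cR+O(s^2)$.
\end{proof}

\end{document}
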